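# The leading correction to the parabolic phase transition line of the Two-Neighbor Stochastic Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** By comparing two automata on lattices of different spacing, we study the phase transition line of the Two-Neighbor Stochastic Cellular Automata near its endpoint $(p_1,p_2)=(1/2,1)$. We prove that the first correction to the parabolic shape is fixed exactly by the amplitude $C$ of the parabola:
$$p_{1c}=\tfrac12+C(1-p_2)^{1/2}+\left(2C^2-\tfrac12\right)(1-p_2)+O\left((1-p_2)^{3/2}\,|\log(1-p_2)|^{10}\right).$$
The proof uses coordinates suggested by self-duality, in which the leading lattice corrections cancel. No scaling hypothesis is made. The new term accounts for most of the drift of the effective amplitude in published Monte Carlo data.

PACS numbers: 05.70.Ln, 64.60.Ht

## 1 Introduction

The two-neighbor stochastic cellular automata (SCA) of Domany and Kinzel [1] evolve on the layers $\mathbb Z+t/2$, $t=0,1,\dots$. A site $x$ has two parents $x\pm1/2$ on the preceding layer. Given that layer, sites are occupied independently, with probability $0$, $p_1$ or $p_2$ when they have zero, one or two occupied parents. Site and bond directed percolation (DP) are the cases $p_2=p_1$ and $p_2=2p_1-p_1^2$.

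We say that the SCA *survive* if the process started from one particle lives forever with positive probability. For $p_1\le p_2$, survival is monotone in both parameters, and we denote its threshold by $p_{1c}(p_2)$. This line ends at the Compact DP point $(1/2,1)$. There the process is the voter model, in which each site copies a parent chosen at random.

Tretyakov, Inui, Katori and Tsukahara [2] concluded from simulations and Padé approximants that $p_{1c}-1/2\simeq C(1-p_2)^{1/2}$ near the endpoint, with $C\simeq0.436$. They compared their data with the extinction bound of Katori and Tsukahara [3] and with the theorem of Liggett [4] that the SCA survive when
$$1/2<p_1\le p_2,\qquad p_2\ge4p_1(1-p_1).\tag{1}$$
The corresponding crossover exponent was later derived by field theory by Janssen [5] and confirmed numerically by Lübeck [6], who noted that the pure power law describes the line only very near the endpoint. On the rigorous side, the same scaling governs branching and coalescing walks with killing [7]. It leads to the Brownian net with killing, whose percolation transition was established by Newman, Ravishankar and Schertzer [8].

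These works concern the leading order. In the present work we determine the next one.

**Theorem.** *There is a constant $C\in[8^{-1/2},1/2]$ such that, as $q=1-p_2\to0$,*
$$p_{1c}=\tfrac12+C\sqrt q+\left(2C^2-\tfrac12\right)q+O\left(q^{3/2}|\log q|^{10}\right).\tag{2}$$
*Equivalently, with $\varepsilon=p_{1c}-1/2$ and $k=C^{-2}$,*
$$1-p_2=k\varepsilon^2+k(k-4)\varepsilon^3+O\left(\varepsilon^4|\log\varepsilon|^{10}\right).\tag{3}$$

Our contribution is the second coefficient and the bound on the remainder. To our knowledge neither has been obtained before, even heuristically. Both concern lattice effects that disappear in the continuum limit.

Section 2 introduces new coordinates and shows that survival can be detected in polynomial time. Section 3 gives regularity estimates. In Section 4 we show that two automata with different lattice spacings are dual to each other up to a very small error. The theorem follows in Section 5.

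## 2 Self-duality and edge processes

Write $p=p_1$ and $q=1-p_2$, and assume $1/2\le p\le p_2$. Let each site independently draw arrows to neither parent, the left parent only, the right parent only, or both, with probabilities
$$q,\qquad p_2-p,\qquad p_2-p,\qquad 2p-p_2 .$$
A site is occupied in $\eta_t$ when a path of arrows joins it to $\eta_0$. This constructs the SCA from all initial states at once, additively. Two paths cannot exchange order without meeting.

We use the notation
$$Pf(x)=\tfrac12\left[f(x-\tfrac12)+f(x+\tfrac12)\right],\qquad \Delta f(x)=f(x-1)-2f(x)+f(x+1),$$
and $\langle f,g\rangle=\sum_xf(x)g(x)$. The indicator of a *wall* at $x$ is $d_t(x)=\mathbf 1\{\eta_t(x-\frac12)\ne\eta_t(x+\frac12)\}$.

For small $\lambda>0$ and $0\le\kappa\le1$, the *model* $(\lambda,\kappa)$ is defined by
$$q=\frac{\kappa\lambda^3}{e^\lambda-1},\qquad p=\frac{1-q}{1+\sqrt{q+(1-q)e^{-\lambda}}}=\frac12+\frac\lambda8-\frac q2+O(\lambda^3).\tag{4}$$
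As a function of $(\lambda,q)$, the parameter $p$ increases with $\lambda$, and $\partial p/\partial q\le-1/2$. Let $\kappa_c(\lambda)$ be the supremum of the $\kappa\in[0,1]$ for which the model survives. With $L=\log(1/\lambda)$, we shall prove that there is a constant $\kappa_*$ such that
$$\kappa_c(\lambda)=\kappa_*+O(\lambda^2L^{10}).\tag{5}$$
The point is that there is no term of order $\lambda$. Throughout, $\lambda$ is sufficiently small, and $K,c$ denote positive constants, independent of $\lambda$ and $\kappa$, which may change from line to line.

For a finitely supported function $h$, independence of the sites gives
$$\log\mathbb E^{\eta_0}e^{-\langle h,\eta_1\rangle}=-\langle h-U(h),P\eta_0\rangle+\langle V(h),d_0\rangle,\tag{6}$$
where
$$U(h)=\log\left(1+q(e^h-1)\right),\qquad V(h)=\log(1-p+pe^{-h})+\tfrac12\left(h-U(h)\right).$$
The choice (4) makes $V(0)=V(\lambda)=0$. Taking $h=\lambda\mathbf 1_S$, we see that $\mathbb E^{\eta_0}e^{-\lambda|\eta_1\cap S|}$ is symmetric in $\eta_0$ and $S$. This is the self-duality of Katori, Konno, Sudbury and Tanemura [9].

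On $[0,\lambda]$ we have $U''=O(\lambda^2)$ and $V''=\frac14+O(\lambda^2)$. Also $U(0)=0$ and $U(\lambda)=\log(1+\kappa\lambda^3)$. Hence, on this interval,
$$U(h)=\kappa\lambda^2h+O\left(\lambda^2h(\lambda-h)+\lambda^5h\right),\qquad V(h)=-h(\lambda-h)\left(\tfrac18+O(\lambda^2)\right).\tag{7}$$

Let $R_t$ be the rightmost particle of the process started from $(-\infty,0]$. By reflection, a single particle survives to time $t$ with probability at most $2\mathbb P(R_t\ge0)$.

**Lemma 1.** $\ \frac1{16}-K\lambda\le\kappa_c(\lambda)\le\frac18+K\lambda$.

*Proof.* The lower bound follows from (1) and (4).

For the upper bound, start from $(-\infty,0]$. Obtain $\xi_t$ by retaining each particle of $\eta_t$ with probability $\rho=1-e^{-\lambda}$. If $S_1$ is the result of one step of the SCA from a finite set $S$, self-duality gives
$$\mathbb P(\xi_{t+1}\cap S=\emptyset)=\mathbb P(\xi_t\cap S_1=\emptyset).$$
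Thus $\xi_{t+1}$ is distributed as the set obtained when each particle of $\xi_t$ sends offspring to its two neighbors according to the arrow probabilities.

Given the rightmost particle $X_t$ of $\xi_t$, the gap behind it dominates a geometric variable $G$ of mean $1/\rho$. So $X_t$ is stochastically dominated by a random walk with steps $\frac12$, $-\frac12$, $\frac12-G$, taken with probabilities $p$, $1-q-p$, $q$. The mean step is $\lambda(\frac18-\kappa)+O(\lambda^2)$. When it is negative, $\mathbb P(R_t\ge0)\le\rho^{-1}\mathbb P(X_t\ge0)\to0$. ∎

The next lemma is Durrett's argument for the strict monotonicity of the edge speed [10].

**Lemma 2.** *If the model $(\lambda,\kappa+\lambda^2)$ survives, then $\mathbb ER_t\ge c\lambda^4t$ in the model $(\lambda,\kappa)$.*

*Proof.* Refill the half-line behind the edge every $n$ steps. This bounds $R_{jn}$ by a sum of $j$ independent copies of $R_n$. Survival therefore forces $\mathbb ER_n\ge0$ for every $n$.

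Now change the parameter from $\kappa+\lambda^2$ to $\kappa$ in the first step, then in the second, and so on. Couple the changed step monotonically. With probability at least $c\lambda^4$, it creates an extra particle $x$ to the right of the whole former configuration $S$. By additivity, this particle advances the final edge by
$$(R^{\{x\}}-R^S)^+\ge(R^{\{x\}}-R^{(-\infty,x-1]})^+=R^{(-\infty,x]}-R^{(-\infty,x-1]},$$
where superscripts denote starting sets. The right side has mean $1$. Summing over the $t$ steps proves the claim. ∎

For critical bond DP, a polynomially sublinear width was proved by Duminil-Copin, Tassion and Teixeira [11]. Here the two arrows at a site are negatively correlated, and we need uniformity in the parameters, so we argue differently.

**Lemma 3.** *There are absolute constants $K,c_0>0$ such that $\mathbb ER_t^+\le Kt^{1-c_0}$ whenever $1/2\le p\le p_2$ and the SCA do not survive.*

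*Proof.* Put $B_n=\max_{t\le n}R_t$ and $b_n=(\mathbb EB_n^2)^{1/2}$. The sequence $b_n$ is nondecreasing, and $\frac14\le b_1\le\frac12$. It suffices to find an absolute $\delta>0$ such that
$$b_{63n}^2\ge(1-\delta)\,63^2b_n^2\tag{8}$$
for even one $n$ implies survival.

Assume (8). Refilling gives $0\le B_{63n}\le S$, where $S$ is a sum of 63 independent copies of $B_n$. Since $\mathbb ES^2=63^2b_n^2-63\cdot62\operatorname{Var}B_n$, we obtain
$$\operatorname{Var}B_n\le2\delta b_n^2,\qquad \mathbb E(S-B_{63n})^2\le63^2\delta b_n^2 .$$
Measure space in units of $b_n$ and time in units of $n$. As $\delta\to0$, the following statements hold with probability tending to one, uniformly in $n$ and the parameters.

* The edge of a process started from a given half-line advances at most $j+o(1)$ within time $j\le63$. This holds for both orientations.
* The edge of the process from $(-\infty,0]$ reaches $63-o(1)$ by time 63. Hence it is beyond $62-o(1)$ at time 62.

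Consider a path leading to this edge at time 62. At each integer time $i$ it is to the right of $i-1$, since otherwise it could not arrive in time. During $[i,i+1]$ it therefore stays between $i-2-o(1)$ and $i+1+o(1)$. So it stays within distance 4 of the line $x=t$. Allowing for rounding to the lattice, any translate or mirror image of this segment that starts at an integer time is followed within distance 6 by a path, with probability near one.

For $i+j$ even, call $(i,j)$ *good* if both lines $x-10i=\pm(t-40j)$ are followed in this way for $-22\le t-40j\le40$. The two paths of a good site meet at a time in $40j+[-7,7]$. If $(i\pm1,j+1)$ is also good, one of these paths meets the oppositely directed path of that site at a time in $40j+[18,32]$. Thus the meeting points of consecutive good sites are connected.

The good sites have an absolutely bounded range of dependence. If their probability is close enough to one, they dominate supercritical independent site DP [12]. The SCA then survive. ∎

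## 3 Weighted averages

From now on configurations are finite. A *weight* is a positive function $M$ of a configuration such that flipping one site changes $\log M$ by at most $\ell$, where $\lambda\le\ell\le K\lambda$. Constants may depend on this bound for $\ell/\lambda$. Given a final time $t$, put
$$\mathbb E^Mf=\frac{\mathbb E[fM(\eta_t)]}{\mathbb EM(\eta_t)},\qquad \tau=\lfloor\lambda^{-2}L^{-2}\rfloor,\qquad\Lambda=\lambda L^{5/2}.$$

**Lemma 4.** *For $s\le\tau$, flipping one site changes the logarithm of $M_s(\eta)=\mathbb E^\eta M(\eta_s)$ by at most $2\ell$.*

*Proof.* We use induction on $s$. Run $\eta$ and its flip $\eta^x$ with the same arrows. On layer $i$ they agree outside an interval $I_i$ defined as follows. We set $I_0=\{x\}$. The interval $I_{i+1}$ consists of the sites with both parents in $I_i$, together with each of the two end sites that has an arrow into $I_i$.

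Let $N_i=|I_i|$ and weight the arrows by $M(\eta_s)$. Then
$$M_s(\eta^x)/M_s(\eta)\le1+a_s,\qquad a_i=\mathbb E^M(e^{\ell N_i}-1).$$
Given the first $i$ layers, the next layer is weighted by $M_{s-i-1}$. By the induction hypothesis, the law of the arrows at any two sites is changed by a factor $1+O(\lambda)$. So, while positive, $N_i$ makes steps $+1$ and $-1$ with conditional probabilities $\frac14+O(\lambda)$ each, and otherwise stays put.

Take $\gamma=\lambda L$. On $\{N_i>0\}$, the conditional mean of $e^{-\gamma N_{i+1}}$ is at least $(1+c\gamma^2)e^{-\gamma N_i}$. The total increase of $\mathbb E^Me^{-\gamma N_i}$ is at most $\gamma$, so
$$\sum_{i<s}\mathbb E^M[e^{-\gamma N_i};N_i>0]\le K/\gamma .$$
Moreover,
$$a_{i+1}-a_i\le K\lambda^2\left(a_i+\mathbb P^M(N_i>0)\right),\qquad \mathbb P^M(N_i>0)\le\mathbb E^M[e^{-\gamma N_i};N_i>0]+La_i .$$
Gronwall's inequality gives $a_s\le(e^\ell-1+K\lambda/L)e^{K/L}\le2\ell$. Exchanging $\eta$ and $\eta^x$ completes the induction. ∎

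Under $\mathbb E^M$ the process is a time-dependent Markov chain. By Lemma 4, during its last $\tau$ steps the conditional law of one or two new sites differs from the voter law, in total variation, by at most
$$K\sum_{x}\left(\lambda\,d_s(x)+\lambda^2P\eta_s(x)\right),\tag{9}$$
where the sum runs over these sites. Indeed, a site with two vacant parents is vacant, and a site with two occupied parents is vacant with probability $O(\lambda^2)$.

Fix a large constant $D$, on which other constants may depend.

**Lemma 5.** *Let $t\ge\tau$ and $\hat m(x)=\mathbb E^M\eta_t(x)+\lambda^D$. For all $x$ and all $z\ne x$,*
$$\mathbb E^Md_t(x\pm\tfrac12)\le K\Lambda\hat m(x),\qquad |\mathbb E^M\Delta\eta_t(x)|+|\mathbb E^M[\eta_t(z)\Delta\eta_t(x)]|\le K\Lambda^2\hat m(x).$$

*Proof.* Count time from $t-\tau$, and set
$$m_s=\mathbb E^M\eta_s,\qquad n_s=\mathbb E^Md_s,\qquad g_s=\lambda n_s+\lambda^2Pm_s,\qquad u_s=P^sm_0+\lambda^D .$$

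*Step 1: the density of walls.* We claim that, for $s\le\tau$,
$$|m_s+\lambda^D-u_s|\le\tfrac12u_s,\qquad n_s\le K_1\sqrt{L/(s+1)}\;u_{s+1}.\tag{10}$$
Let $X,Y$ be independent walks with steps $\pm\frac12$, started from $x_\mp=x\mp\frac12$. Let $\pi_i$ be their $i$-step kernel. By reflection, the probability that they reach $y<y'$ without meeting is
$$\pi_i(y-x_-)\pi_i(y'-x_+)-\pi_i(y-x_+)\pi_i(y'-x_-).$$
Displacements larger than $K\sqrt{iL}$ have probability at most $\lambda^{D+5}$. For $|v|\le i/4$, we have $\pi_i(v\pm1)/\pi_i(v)=1+O((|v|+1)/i)$. Hence, for $0\le f\le1$,
$$\mathbb E[f(X_i)+f(Y_i);\text{ no meeting}]\le K\sqrt{L/(i+1)}\,P^{i+1}f(x)+\lambda^{D+4}.$$
For $i\le KL$ this bound is trivial.

In the voter model, $m_s$ evolves by $P$. The probability that two sites disagree evolves by $P\otimes P$ and vanishes on the diagonal. Iterating these equations with the errors (9) gives
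$$|m_s-P^sm_0|\le K\sum_{j<s}P^{s-1-j}g_j,$$
$$n_s\le K\sqrt{\frac L{s+1}}\,u_{s+1}+K\sum_{j<s}\sqrt{\frac L{s-j}}\,P^{s-j}g_j .$$
The terms $\lambda^{D+4}$ have been absorbed into the first term on the right.

If (10) holds before time $s$, then $g_j\le2K_1\lambda\sqrt{L/(j+1)}\,u_{j+1}$. The two sums are then at most $KK_1L^{-1/2}u_s$ and $KK_1\lambda Lu_{s+1}$. Since $\lambda L\le\tau^{-1/2}$, the induction closes for $K_1$ large and $\lambda$ small. This proves (10).

Put $H=\lambda^{-1}L^{-3/2}$. For $s\ge\tau/2$, (10) gives
$$|m_s(y+\tfrac12)-m_s(y-\tfrac12)|\le n_s(y)\le KH^{-1}P(m_s+\lambda^D)(y).$$
Thus $m_s+\lambda^D$ and $u_s$ vary by at most a constant factor over distance $H$. The first assertion of the lemma follows.

*Step 2: localization.* Let $\tau'=\lfloor\Lambda^{-2}\rfloor$, so that $H\simeq L\sqrt{\tau'}$. Let $\mathcal O$ be the event that $\eta_{\tau-\tau'}$ has a particle within distance $H$ of $x$. On $\mathcal O$, either a given site of this window is occupied or the window contains a wall. By Step 1,
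$$\mathbb P^M(\mathcal O)\le KP^{\tau'}u_{\tau-\tau'}(x)\le K\hat m(x).$$
Off $\mathcal O$, follow the vacant interval forward in time. Each end moves inward by $\frac12$ with conditional probability at most $\frac12+K\lambda$, and otherwise moves outward. Since $\lambda\tau'\ll H$, Azuma's inequality shows that $x-1,x,x+1$ are vacant at the final time, except with probability $Ke^{-cL^2}\le\lambda^{D+2}$.

It remains to bound the two second differences by $K\Lambda^2$, conditionally on an arbitrary $\eta_{\tau-\tau'}$.

*Step 3: second differences.* Restart the clock at $\tau-\tau'$. The proof of (10) applies to the conditioned chain, so $n_j\le K\sqrt{L/(j+1)}$.

Let $G_j(z,x)=\mathbb E^M[(1-\eta_j(z))\eta_j(x)]$ for $z\le x$, and extend it antisymmetrically. It vanishes on the diagonal. By (9), on the whole plane,
$$G_{j+1}=(P\otimes P)G_j+O\left(\lambda\sqrt{L/(j+1)}\right).$$
The standard bound $\sum_v|\Delta\pi_i(v)|\le K/(i+1)$ now gives
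$$|\Delta_xG_{\tau'}|\le\frac K{\tau'}+K\sum_{j<\tau'}\frac{\lambda\sqrt L}{(\tau'-j)\sqrt{j+1}}\le K\Lambda^2 .$$
The same calculation with one variable bounds $\Delta m_{\tau'}$. This covers $z<x$, and reflection covers $z>x$. ∎

Say that $f$ has *order* $j$ at $x$ if $|\mathbb E^Mf(\eta_t)|\le K\Lambda^j\hat m(x)$ for every weight $M$. A *local* function is a bounded function of a window of bounded size around $x$. We enlarge such windows when necessary.

Let $\chi_0(\eta,x)$ indicate that $\eta$ is not identically $0$ in the window. Let $\chi_1(\eta,x)$ indicate that it is neither identically $0$ nor identically $1$ there. By Lemma 5, $\chi_j$ has order $j$.

Suppose that a local function $f$ vanishes on both constant configurations. Sum it over all translates of a configuration with a single wall. If both orientations of the wall give the same sum, we call this sum the *strength* $[f]$. For example,
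$$e(\eta,x)=-\eta(x)\Delta\eta(x)$$
has strength 1, and $0\le e(\eta,x)\le2\eta(x)$.

**Lemma 6.** *If $f$ has a strength, then $f-[f]\,e(\cdot,x)$ has order 2.*

*Proof.* Put $\psi(y,z)=\mathbb P^M(\eta(y)\ne\eta(z))$. This function is symmetric and vanishes on the diagonal. By Lemma 5, in the window its second differences off the diagonal are $O(\Lambda^2\hat m)$. Hence, in the window,
$$\psi(y,z)=|y-z|\,\psi(x,x+1)+O(\Lambda^2\hat m).$$
For $y<y'<z$, the event $\eta(y)=\eta(z)\ne\eta(y')$ has probability
$$\tfrac12\left[\psi(y,y')+\psi(y',z)-\psi(y,z)\right]=O(\Lambda^2\hat m).$$
So windows with two or more walls may be discarded.

On the remaining windows, $\eta(y-1)\Delta\eta(y)$ is the difference of the indicators of a wall $10$ at two adjacent positions. The function $\eta(y+1)\Delta\eta(y)$ plays the same role for a wall $01$. By Lemma 5, all positions of a wall of given orientation are equally probable up to $O(\Lambda^2\hat m)$. This proves the claim. ∎

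## 4 Comparison of two lattices

We first extend (6) to several steps. Let $\bar d_i$ be the mean of $d_i$ in the voter model started from $\eta$. As a function of $\eta$, $\bar d_i(x)$ has strength 1, because a single wall remains a single wall.

**Lemma 7.** *Fix an even $J$. Let $\varphi$ be finitely supported with values in $[0,1]$, and put $\varphi_j=P^j\varphi$. Then*
$$\begin{aligned}\log\mathbb E^\eta e^{-\lambda\langle\varphi,\eta_J\rangle}={}&-\lambda\langle\varphi_J,\eta\rangle+J\kappa\lambda^3\langle\varphi,\eta\rangle-\frac{\lambda^2}8\sum_{j=0}^{J-1}\left\langle\varphi_j(1-\varphi_j),\bar d_{J-1-j}\right\rangle\\&+O\Big(\sum_x\sum_{a,b\in\{0,1\}}\lambda^{5-a-b}\chi_a(\eta,x)\chi_b(\varphi,x)\Big).\end{aligned}\tag{11}$$
*The left side is also at most $-c\lambda\langle\varphi,\eta\rangle$.*

*Proof.* Define
$$h_0=\lambda\varphi,\qquad h_{j+1}=P(h_j-U(h_j)),\qquad X=\sum_{j<J}\langle V(h_j),d_{J-1-j}\rangle .$$
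Iterating (6) gives $\mathbb E^\eta e^{-\langle h_0,\eta_J\rangle-X}=e^{-\langle h_J,\eta\rangle}$. Since $X\le0$ and $h_J\ge c\lambda\varphi$, the last assertion follows.

By the mean value theorem, the left side of (11) equals $-\langle h_J,\eta\rangle+\mathbb E^*X$. Here $\mathbb E^*$ weights the arrows by $e^{-\langle h_0,\eta_J\rangle-sX}$ for some $s\in[0,1]$. This weight changes the law of boundedly many arrows by a factor $1+O(\lambda)$. Therefore
$$\mathbb E^*d_i(x)=\bar d_i(x)+O\left(\lambda\chi_1(\eta,x)+\lambda^2\chi_0(\eta,x)\right).$$
We have $h_j=\lambda\varphi_j(1+O(\lambda^2))$, so (7) gives
$$V(h_j)=-\tfrac18\lambda^2\varphi_j(1-\varphi_j)+O(\lambda^4\varphi_j),$$
$$h_J=(\lambda-J\kappa\lambda^3)\varphi_J+O\left(\lambda^4\chi_1(\varphi,\cdot)+\lambda^5\chi_0(\varphi,\cdot)\right).$$
Finally, $P^2=1+\Delta/4$. Summation by parts therefore bounds $|\langle\varphi_J-\varphi,\eta\rangle|$ by $K\sum_x\chi_1(\eta,x)\chi_1(\varphi,x)$. Substitution yields (11). ∎

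Fix $r\in\{2,3\}$. Let $\eta$ be a state of the *coarse* model $(r\lambda,\kappa')$, and let $\zeta$ be an independent state of the *fine* model $(\lambda,\kappa)$. Each has run from a finite initial state for an even number of steps, at least $\lambda^{-2}$. Assume that $\eta$ is confined to a deterministic interval of length $KT$, where $T\ge1$. We pair the two states by
$$Q(\eta,\zeta)=\sum_{x,y\in\mathbb Z}w(rx-y)\eta(x)\zeta(y),\qquad w(v)=(1-|v|/r)^+ .$$
We compare two coarse steps with $2r^2$ fine steps through the functions
$$W_1(\eta,\zeta)=\mathbb E^\eta e^{-\lambda Q(\eta_2,\zeta)},\qquad W_0(\eta,\zeta)=\mathbb E^\zeta e^{-\lambda Q(\eta,\zeta_{2r^2})}.$$

**Proposition 8.** *There is a number $\Gamma\ge0$ such that*
$$\mathbb EW_1-\mathbb EW_0=\left(2r^2\lambda^3(\kappa'-\kappa)+O(\lambda^5L^{10})\right)\Gamma+O(T\lambda^D).$$
*The error constants do not depend on the initial states or the running times.*

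*Proof. Step 1: kernels.* Let $\omega$ be the Fourier variable, and let $\oint$ denote the average over $[-\pi,\pi]$. Put
$$\sigma=\sin^2\frac\omega2,\qquad\sigma_r=\sin^2\frac{r\omega}2,\qquad\alpha_1=1-\sigma_r,\qquad\alpha_0=(1-\sigma)^{r^2}.$$
Then $\hat w=\sigma_r/(r\sigma)$. For $0\le s\le1$, define $w_s$ by $\hat w_s=\hat w\,(s\alpha_1+(1-s)\alpha_0)$. The forms $Q(P^2\eta,\zeta)$ and $Q(\eta,P^{2r^2}\zeta)$ have kernels $w_1$ and $w_0$.

The difference $\alpha_1-\alpha_0$ is a polynomial in $\sigma$ divisible by $\sigma^2$. Hence $\hat A=(\alpha_1-\alpha_0)/(16r\sigma^2)$ defines a finitely supported kernel $A$. Since $\hat w_1-\hat w_0=16\sigma\sigma_r\hat A$,
$$Q(P^2\eta,\zeta)-Q(\eta,P^{2r^2}\zeta)=\sum_{x,y}A(rx-y)\,\Delta\eta(x)\,\Delta\zeta(y).\tag{12}$$

*Step 2: interpolation.* Set $\beta=\frac12\langle A,w_1-w_0\rangle$ and
$$N=\sum_xe(\eta,x)e(\zeta,rx),\qquad W_s=W_1^s\,W_0^{1-s}\,e^{\beta\lambda^2s(1-s)N}.$$
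Then
$$\mathbb EW_1-\mathbb EW_0=\int_0^1\mathbb E\left[W_s\left(\log\frac{W_1}{W_0}+\beta\lambda^2(1-2s)N\right)\right]ds .\tag{13}$$
Lemma 7 applies to $W_1$ with parameter $r\lambda$, $J=2$ and $\varphi(x)=r^{-1}\sum_yw(rx-y)\zeta(y)$. It applies to $W_0$ with $J=2r^2$ and $\varphi(y)=\sum_xw(rx-y)\eta(x)$. Its last assertion, together with $N\le4Q$, shows that $W_s\le1$.

The function $W_s$ is a weight in each variable. More precisely, changing $\eta(z)$ from 0 to 1 multiplies it by
$$1-\lambda\sum_yw_s(rz-y)\zeta(y)+O(\lambda^2),\tag{14}$$
and similarly for $\zeta$. To see this for $s=0,1$, use common arrows. The ratio is a weighted mean of $e^{-\lambda\,\delta Q}$, where the change $\delta Q$ is a bounded function of boundedly many arrows. The weighted law of these arrows is within $O(\lambda)$ of the voter law, which gives (14). A flip changes $N$ by $O(1)$, so (14) holds for every $s$.

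Put
$$\mu_x=\mathbb E\left[W_s(\eta(x)+\lambda^D)(\zeta(rx)+\lambda^D)\right],\qquad\nu_x=\mathbb E\left[W_s\,e(\eta,x)e(\zeta,rx)\right].$$
Only $O(T)$ sites $x$ contribute below, and over these $\sum_x\mu_x\le\mathbb E[W_sQ]+KT\lambda^D$.

Suppose that $f(\eta)$ has order $a$ at $x$ and $|g(\zeta)|$ has order $b$ at $rx$. Conditioning first on $\zeta$ and then on $\eta$ gives
$$|\mathbb E[W_sfg]|\le K\Lambda^{a+b}\mu_x .\tag{15}$$
The same holds with the roles of the two models exchanged. If $f$ and $g$ have strengths, Lemma 6 therefore gives
$$\mathbb E[W_sfg]=[f][g]\,\nu_x+O(\Lambda^3\mu_x).\tag{16}$$

Call a contribution to the integrand of (13) *negligible* if it is $O(\lambda\Lambda^4\sum_x\mu_x)$. Note that $\lambda\Lambda^4=\lambda^5L^{10}$. By (15), the remainders in (11) are negligible. The second terms of (11) contribute
$$2r^2\lambda^3(\kappa'-\kappa)\,\mathbb E[W_sQ].$$
We show that the other terms cancel up to a negligible amount. The proposition then follows with $\Gamma=\int_0^1\mathbb E[W_sQ]\,ds$.

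*Step 3: the first terms of (11).* We claim that, for bounded $|rx-y|$,
$$\mathbb E[W_s\Delta\eta(x)\Delta\zeta(y)]=-\lambda w_s(rx-y)\,\nu_x+O(\Lambda^4\mu_x).\tag{17}$$
Remove the first-order dependence on $\zeta(y)$ by putting
$$\tilde W=W_s\exp\Big(\lambda\zeta(y)\sum_zw_s(rz-y)\eta(z)\Big).$$
Averaging over $\zeta$ only, define
$$F(\eta)=\mathbb E_\zeta[\tilde W\Delta\zeta(y)],\qquad M(\eta)=\mathbb E_\zeta[\tilde W(\zeta(rx)+\lambda^D)].$$
Then $M$ is a weight, and $|F|\le K_2\Lambda^2M$ by Lemma 5.

By (14), a flip of any $\eta(z)$ multiplies $\tilde W$ by
$$1\mp\lambda\sum_{y'\ne y}w_s(rz-y')\zeta(y')+O(\lambda^2).$$
As $y'\ne y$, Lemma 5 shows that the flip changes $F$ by at most $K(\lambda\Lambda^2+\lambda^2\Lambda)M$. Consequently $2M+F/(K_2\Lambda^2)$ is also a weight, and it lies between $M$ and $3M$. Apply Lemma 5 for the coarse model to this weight and to $2M$, and subtract. We obtain
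$$\mathbb E[\tilde W\Delta\eta(x)\Delta\zeta(y)]=O(\Lambda^4\mu_x).$$

Now write
$$W_s=\tilde W-\lambda W_s\,\zeta(y)\sum_zw_s(rz-y)\eta(z)+O(\lambda^2W_s),$$
and multiply by $\Delta\eta(x)\Delta\zeta(y)$. By Lemma 5 and (15), the terms with $z\ne x$ and the remainder contribute $O(\lambda\Lambda^3\mu_x)$. The term $z=x$ is $-\lambda w_s(rx-y)W_s\,e(\eta,x)e(\zeta,y)$. Applying (16) to it proves (17).

By (12) and (17), the first terms of (11) contribute $\lambda^2\langle A,w_s\rangle\sum_x\nu_x$, up to a negligible amount. Since $\langle A,w_s\rangle+\beta(1-2s)=\langle A,w_{1/2}\rangle$, adding the $N$-term of (13) gives $\lambda^2I\sum_x\nu_x$, where
$$I=\langle A,w_{1/2}\rangle=\oint\frac{\sigma_r(\alpha_1^2-\alpha_0^2)}{32r^2\sigma^3}.\tag{18}$$

*Step 4: the third terms of (11).* Let $\pi$ be a finitely supported law on $\mathbb Z$ with distribution function $\Phi$, and let $Y,Y'$ be independent samples from it. Then
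$$\sum_v\Phi(v)(1-\Phi(v))=\tfrac12\mathbb E|Y-Y'|=\oint\frac{1-|\hat\pi|^2}{4\sigma}.\tag{19}$$
For $W_1$, the strength of $\varphi_j(x)(1-\varphi_j(x))$ as a function of $\zeta$ is (19) with $|\hat\pi|^2=(\hat w/r)^2(1-\sigma_r)^j$.

For $W_0$, group the fine sites $y$ into blocks of $r$, one block near each $rx$. By Lemma 6 and (15), we may replace $\bar d_{J-1-j}(y)$ by $e(\zeta,rx)$ at negligible cost. A single wall in $\eta$ makes $\varphi$ or $1-\varphi$ the distribution function of the uniform law on $r$ consecutive integers. So the block sum of $\varphi_j(1-\varphi_j)$ has strength (19) with $|\hat\pi|^2=(\hat w/r)(1-\sigma)^j$.

By (16), the third terms contribute $-\lambda^2(I_1-I_0)\sum_x\nu_x$, up to a negligible amount, where
$$I_1=\frac{r^2}8\sum_{j=0}^{1}\oint\frac{1-(\hat w/r)^2(1-\sigma_r)^j}{4\sigma},\qquad I_0=\frac18\sum_{j=0}^{2r^2-1}\oint\frac{1-(\hat w/r)(1-\sigma)^j}{4\sigma}.$$
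Summing the geometric series, we find for both $i=0$ and $i=1$ that
$$I_i=\oint\frac1{32\sigma}\left(2r^2-\frac{\sigma_r(1-\alpha_i^2)}{r^2\sigma^2}\right).$$
Hence $I_1-I_0=I$, and the contributions of Steps 3 and 4 cancel. ∎

## 5 Expansion of the phase transition line

We now replace fine layers by coarse ones, a few at a time, in the manner of Lindeberg's replacement method.

**Proposition 9.** *For $r=2,3$, we have $|\kappa_c(r\lambda)-\kappa_c(\lambda)|\le K\lambda^2L^{10}$.*

*Proof.* Choose $a>\max(7,5/c_0)$ and $D>3a$. Put $T=\lceil\lambda^{-a}\rceil$ and $t_0=\lceil\lambda^{-2}\rceil$. Start the coarse process $\eta$ from $[-20T,0]$ and the fine process $\zeta^z$ from $[z,z+20T]$. For $t_0\le t\le T-t_0$, let
$$Z(t)=\sum_{z=0}^{20T}\mathbb E\left[1-\exp\left(-\lambda Q\big(\eta_{2t},\zeta^z_{2r^2(T-t)}\big)\right)\right].$$
The increment $Z(t+1)-Z(t)$ is a sum over $z$ of differences $\mathbb EW_0-\mathbb EW_1$. Summed over $t$ and $z$, the additive errors of Proposition 8 are $O(T^3\lambda^D)=o(1)$. Thus, for a large constant $K_3$,
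$$\begin{aligned}Z(T-t_0)&\ge Z(t_0)-1&&\text{if }\ \kappa'\le\kappa-K_3\lambda^2L^{10},\\ Z(t_0)&\ge Z(T-t_0)-1&&\text{if }\ \kappa\le\kappa'-K_3\lambda^2L^{10}.\end{aligned}\tag{20}$$

At either end of the range of $t$, one process has run for a time of order $T$ and the other for a time of order $t_0$. Let $R$ be the advance of the edge of the long run towards the other process. Paths move at most $9T$ sites, so $R^+$ is the same as for a half-line. At either end,
$$c\lambda\,(\mathbb ER^+-Kt_0)\le Z\le K(\mathbb ER^++t_0).\tag{21}$$
The upper bound holds because $Q=0$ for $z>rR^++Kt_0$.

For the lower bound, let $0\le z\le R-Kt_0$. Consider the site of the short run nearest to the edge particle of the long run. Its whole backward cone starts inside the initial interval of the short run. Following arrows backward shows that it is occupied with probability at least $(1-K\lambda^2)^{Kt_0}\ge c$. In that case $Q\ge\frac12$. This proves (21).

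Take $\kappa=\kappa_c(\lambda)-2\lambda^2$ and $\kappa'=\kappa-K_3\lambda^2L^{10}$. Both lie in $[0,1]$ by Lemma 1. Lemma 2 and (21) give $Z(t_0)\ge c\lambda^5T$. If the coarse model did not survive, Lemma 3 and (21) would give $Z(T-t_0)\le K(T^{1-c_0}+t_0)$. By the choice of $a$, this contradicts (20). Hence $\kappa_c(r\lambda)\ge\kappa'$.

For the reverse inequality, take $\kappa'=\kappa_c(r\lambda)-2r^2\lambda^2$ and $\kappa=\kappa'-K_3\lambda^2L^{10}$. Apply Lemma 2 to the coarse model and Lemma 3 to the fine model, and use the second line of (20). ∎

*Proof of the Theorem.* The errors in Proposition 9 are summable over dyadic scales. So $\kappa_\infty(\lambda)=\lim_n\kappa_c(2^{-n}\lambda)$ exists for every $\lambda>0$, and
$$\kappa_c(\lambda)=\kappa_\infty(\lambda)+O(\lambda^2L^{10}),\qquad\kappa_\infty(2\lambda)=\kappa_\infty(3\lambda)=\kappa_\infty(\lambda).$$
At fixed $q$, increasing $\lambda$ increases $p$. The critical value of $q$ is therefore nondecreasing in $\lambda$, and by (4) so is $\lambda^2\kappa_\infty(\lambda)$.

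Given $\lambda$ and $\lambda'$, choose numbers $2^i3^j\lambda'$, with $i,j\in\mathbb Z$, that decrease to $\lambda$. Monotonicity gives $\kappa_\infty(\lambda)\le\kappa_\infty(\lambda')$. Hence $\kappa_\infty$ is a constant $\kappa_*$, which proves (5). By Lemma 1, $\frac1{16}\le\kappa_*\le\frac18$.

Fix a small $q$. By (4) and (5), the threshold value of $\lambda$ satisfies
$$q=\kappa_*\lambda^2\left(1-\lambda/2+O(\lambda^2L^{10})\right).$$
With $C=1/(8\sqrt{\kappa_*})$, this reads
$$\lambda=8C\sqrt q+16C^2q+O\left(q^{3/2}|\log q|^{10}\right).$$
Substitution into $p=\frac12+\frac\lambda8-\frac q2+O(\lambda^3)$ gives (2). Inverting (2) gives (3). ∎

The Padé curve of [2] can be written as $1-p_2=8\varepsilon^2-16\varepsilon^3$. Its cubic term has the wrong sign, since $k(k-4)\ge0$. Liggett's curve $1-p_2=4\varepsilon^2$ has the form (3) with $k=4$.

Table 1, which plays no part in the proof, inserts published critical points into (2). The one-term amplitude $\varepsilon/\sqrt q$ drifts by about 7% over these points. With the correction included, the variation is about 1%, and the values point to $C\approx0.45$ rather than $0.436$.

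## 6 Conclusions and Future Problems

We have proved that, in the self-dual coordinates (4), the phase transition line of the two-neighbor SCA is $\kappa=\kappa_*+O(\lambda^2\log^{10}(1/\lambda))$. In the original coordinates, a single constant therefore fixes two terms of its expansion at the Compact DP point:
$$p_{1c}(p_2)-\tfrac12=C(1-p_2)^{1/2}+\left(2C^2-\tfrac12\right)(1-p_2)+\cdots .$$

We have not determined $C$. In particular, we have not proved the strict inequality $C<1/2$. The data indicate it clearly, and it is equivalent to the second coefficient being nonzero.

The logarithm in the remainder comes from the localization in Section 3, and we expect that it can be removed. We do not expect the coefficient of $(1-p_2)^{3/2}$ to be fixed by $C$ in the same way, because the averages discarded in Section 4 enter at that order.

## Tables

**Table 1.** Amplitudes obtained from published critical points. The last column solves (2), without its remainder, for $C$. The uncertainties of the original data are not shown.

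| Source | $p_1$ | $q=1-p_2$ | $(p_1-\frac12)/\sqrt q$ | $C$ from (2) |
|---|---|---|---|---|
| [6] | 0.512425 | 0.000771 | 0.447 | 0.450 |
| [2] | 0.54 | 0.0083 | 0.439 | 0.448 |
| [2] | 0.56 | 0.0191 | 0.434 | 0.448 |
| [2] | 0.58 | 0.0347 | 0.429 | 0.448 |
| [2] | 0.60 | 0.0557 | 0.424 | 0.447 |
| [2] | 0.62 | 0.0833 | 0.416 | 0.446 |

## References

[1] E. Domany and W. Kinzel, Phys. Rev. Lett. **53**, 311 (1984).

[2] A. Yu. Tretyakov, N. Inui, M. Katori and H. Tsukahara, *Some aspects of the critical behavior of the Two-Neighbor Stochastic Cellular Automata*, arXiv:cond-mat/9509061.

[3] M. Katori and H. Tsukahara, J. Phys. A **28**, 3935 (1995).

[4] T. M. Liggett, *Survival of discrete time growth models, with applications to oriented percolation*, Ann. Appl. Probab. **5**, 613 (1995).

[5] H.-K. Janssen, J. Phys.: Condens. Matter **17**, S1973 (2005).

[6] S. Lübeck, *Crossover scaling in the Domany-Kinzel cellular automaton*, arXiv:cond-mat/0608369.

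[7] Y. Mohylevskyy, C. M. Newman and K. Ravishankar, *Ergodicity and percolation for variants of one-dimensional voter models*, ALEA **10** (2013).

[8] C. M. Newman, K. Ravishankar and E. Schertzer, *Brownian net with killing*, arXiv:1309.5651.

[9] M. Katori, N. Konno, A. Sudbury and H. Tanemura, *Dualities for the Domany-Kinzel model*, J. Theoret. Probab. **17**, 131 (2004).

[10] R. Durrett, *Oriented percolation in two dimensions*, Ann. Probab. **12**, 999 (1984).

[11] H. Duminil-Copin, V. Tassion and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

[12] T. M. Liggett, R. H. Schonmann and A. M. Stacey, *Domination by product measures*, Ann. Probab. **25**, 71 (1997).
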